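\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\topic}[1]{\par\smallskip\noindent\textbf{#1}}

\title{Tight Approximation Algorithms for\\ Bottleneck Multiple Knapsack Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bottleneck multiple knapsack problem asks for a packing of items, each with a weight and a profit, into knapsacks of given capacities so that the least profitable knapsack is as profitable as possible. Chen et al.\ (ICALP 2026) obtained the approximation ratios $\frac23-\gamma$ for identical capacities and $\frac12-\gamma$ for arbitrary capacities, for every constant $\gamma>0$. We give deterministic polynomial-time algorithms with ratios exactly $\frac23$ and exactly $\frac12$. Both are optimal unless $\mathrm P=\mathrm{NP}$, and the first also covers two distinct capacities.

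For any fixed number of distinct capacities we give a randomized $(\frac23-\gamma)$-approximation. We also determine the approximation threshold for arbitrary capacities as a function of the ratio between the largest profit and the optimum.
\end{abstract}

\section{Introduction}
A max--min objective judges an allocation by its worst-off recipient. The \emph{bottleneck multiple knapsack problem} (BMKP) combines this objective with capacity constraints. We must give disjoint sets of items to $m$ knapsacks without exceeding any capacity, and the value of a solution is the smallest total profit in a knapsack. This paper determines the best constant ratio achievable in polynomial time, for identical and for arbitrary capacities.

\topic{Earlier bounds.}
Caprara, Kellerer and Pferschy~\cite{CKP} studied the subset sum case, in which profit equals weight. For identical capacities they gave a $\frac23$-approximation and proved that every larger constant ratio is NP-hard. For general profits and identical capacities, work of Hummel~\cite{Hummel} on maximin shares implies the ratio $\frac25$. The best previous results are those of Chen et al.~\cite{Chen}. They achieve $\frac23-\gamma$ for identical capacities and $\frac12-\gamma$ for arbitrary capacities, and show that $\frac12+\gamma$ is NP-hard in the latter setting. Their running times are doubly exponential in a polynomial of $1/\gamma$. They ask whether $\frac12$ itself is attainable when all profits are $1$, and whether $\frac23-\gamma$ is attainable for a constant number of distinct capacities.

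\topic{Why a finer rounding does not suffice.}
Suppose that the optimum is $1$ and that a full knapsack holds items of profits $\frac12-\delta$, $\frac12-\delta$ and $2\delta$, the last of negligible weight. Once weights are rounded up, one of the two large items must leave. The third item is then indispensable for reaching $\frac12$, however small $\delta$ is. The values of $\delta$ in different knapsacks can range over unboundedly many scales, so no fixed grid of profits captures them.

\subsection{Our Contributions}
Our two main results remove the loss from both algorithms of~\cite{Chen}. By the lower bounds just quoted, neither constant can be raised unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{thm:identical}
BMKP with identical capacities, and more generally with at most two distinct capacities, has a deterministic polynomial-time $\frac23$-approximation algorithm.
\end{theorem}

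\begin{theorem}\label{thm:general}
BMKP with arbitrary capacities has a deterministic polynomial-time $\frac12$-approximation algorithm.
\end{theorem}

The barrier at $\frac12$ turns out to need both very profitable items and many distinct capacities. Let $p_{\max}$ be the largest profit and $\OPT$ the optimal value.

\begin{theorem}\label{thm:small}
Fix an integer $k\ge3$ and $\alpha\in[\frac1k,\frac1{k-1})$. On instances with $p_{\max}\le\alpha\cdot\OPT$ and arbitrary capacities, BMKP has a deterministic polynomial-time $(1-\frac1k-\gamma)$-approximation algorithm for every constant $\gamma>0$. Unless $\mathrm P=\mathrm{NP}$, no ratio above $1-\frac1k$ is achievable on these instances, even with identical capacities.
\end{theorem}

\begin{theorem}\label{thm:few}
For all constants $d$ and $\gamma>0$, BMKP with at most $d$ distinct capacities has a randomized polynomial-time algorithm that returns a $(\frac23-\gamma)$-approximate solution with high probability.
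\end{theorem}

Theorem~\ref{thm:general} answers the first question above, for all profits. Theorem~\ref{thm:few} answers the second if randomization is allowed. The polynomials bounding our running times have very large degree, and we make no claim of practicality.

\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Setting & Previous ratio~\cite{Chen} & This paper & NP-hard above\\ \hline
Identical capacities & $2/3-\gamma$ & $2/3$ & $2/3$~\cite{CKP}\\
Two capacities & $1/2-\gamma$ & $2/3$ & $2/3$~\cite{CKP}\\
$O(1)$ capacities & $1/2-\gamma$ & $2/3-\gamma$ (randomized) & $2/3$~\cite{CKP}\\
Arbitrary capacities & $1/2-\gamma$ & $1/2$ & $1/2$~\cite{Chen}\\
Setting of Theorem~\ref{thm:small} & $1/2-\gamma$ & $1-1/k-\gamma$ & $1-1/k$\\ \hline
\end{tabular}
\end{center}

\subsection{Related Work}
\topic{Multiple knapsack and machine covering.}
Maximizing the total profit admits approximation schemes~\cite{CK,Jansen}. So does the max--min objective without capacities~\cite{Woeginger}.

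\topic{Sources of our techniques.}
We take several ideas from Chen et al.~\cite{Chen}: combining configurations of expensive items with fractional cheap items, finding two-item knapsacks by matching, refilling emptied knapsacks with parts removed from others, and moving fractional configurations to much larger knapsacks. Linear grouping is due to Fernandez de la Vega and Lueker~\cite{FL}, and grouping on geometric scales goes back to Karmarkar and Karp~\cite{KK}. Cutting a sorted fractional assignment into parts that are then filled by a matching follows Shmoys and Tardos~\cite{ST}. Lemma~\ref{lem:sand} is standard iterative rounding~\cite{LRS}. Lemma~\ref{lem:factor} starts from the fact that a vertex solution with few side constraints lies on a low-dimensional face, as used by Grandoni and Zenklusen~\cite{GZ}.

\topic{Exact matching.}
Randomness enters Theorem~\ref{thm:few} only through the exact matching algorithm of Mulmuley, Vazirani and Vazirani~\cite{MVV}, applied to a non-bipartite graph. See~\cite{Du,Goel} for recent work on its derandomization.

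\section{Technical Overview}
\topic{Our framework.}
Scale the optimum to $1$ and let $\rho$ be the target ratio. We split each bundle of an optimal solution into a \emph{main part}, whose profit exceeds $\rho$ by a constant, and a \emph{spare}. If the spare is heavy, deleting it leaves room to round weights. If it is light, we apply linear grouping to the main parts. This fails on a small fraction of the knapsacks, which we repair with spares.

\topic{Main technique.}
In the example above the spare is worth only about $\delta$, so it can repair only bundles whose deficit is $O(\delta)$. We therefore solve a configuration LP first, sort its configurations by decreasing deficit, and cut them into blocks of doubling length. Linear grouping is done separately in each block, and failures are repaired with the spares of the preceding block. Deficits are never rounded. For each capacity class and type of configuration, only an initial segment of constant length, the \emph{head}, is left over.

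\subsection{Identical Capacities}
There are constantly many heads, so we can guess them. Two-item knapsacks may have no spare, so all of them must survive the rounding. We include a matching polytope in the LP and round along a descending chain of its faces. The error in block $g$ is $O(g)$, while that block tolerates an error proportional to $2^g$.

\subsection{Arbitrary Capacities}
For $\rho=\frac12$ no matching of pairs is needed, but there are too many heads to guess. We guess them for the smallest capacity classes and move the others to much larger knapsacks. A constant number of knapsacks remain empty. They receive spares taken from the smallest knapsacks.

\section{Notation}\label{sec:notation}
The set $I$ consists of $n$ items with nonnegative integer weights $w(i)$ and profits $p(i)$. The capacities are $B_1\le\dots\le B_m$. We assume they are positive, since adding $\frac12$ to integer capacities changes nothing. We extend $p$ and $w$ additively to sets and linearly to vectors. For $c\ge0$ and a vector $y\ge0$, let $p_c(y)=\sum_i\min\{p(i),c\}\,y_i$. Then
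\begin{equation}\label{eq:cap}
p_c(\mathbf 1_Y)\ge\min\{c,p(Y)\},\qquad\text{and}\qquad p_c(y)\ge c\ \Longrightarrow\ p_{c'}(y)\ge c'\quad(0<c'\le c).
\end{equation}

\topic{Decision version.}
For a ratio $\rho<1$, it suffices to give a procedure that takes $T>0$ and finds a solution of value at least $\rho T$ whenever $T\le\OPT$. Indeed, binary search yields an integer $T\ge 0$ with such a solution for which the procedure fails at $T+1$, and then $\OPT\le T$. We assume $T\le\OPT$ and scale profits so that $T=1$. To \emph{fill} a knapsack is to give it a set that fits and has profit at least $\rho$. To \emph{guess} is to try polynomially many possibilities and check each outcome.

\topic{Assumption on item profits.}
We may assume $p(i)<\rho$ for all $i$. Suppose $p(i)\ge\rho$. If $i$ fits nowhere, delete it. Otherwise put it in the smallest knapsack $j$ in which it fits, and delete both. A solution of value at least $1$ survives, because a knapsack $j'\ne j$ that held $i$ has $B_{j'}\ge B_j$ and can take over the contents of $j$.

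We fix a \emph{reference solution} $(X_1,\dots,X_m)$ in which each \emph{bundle} $X_j$ is inclusion-minimal subject to $p(X_j)\ge1$. Thus $p(X_j)<2$.

\topic{Constants.}
Let $\eps\le\frac1{200}$ be a positive constant with $1/\eps$ an integer, and put
\[
\nu=\eps^4,\qquad \kappa=2/\eps+2,\qquad L=20\kappa^2/\eps .
\]
An item is \emph{expensive} if its profit is at least $\eps$, and \emph{cheap} otherwise. Each bundle has fewer than $2/\eps$ expensive items. Let $\beta_q=(1+\nu)^q$. Knapsack $j$ is in \emph{class} $q\in\mathbb Z$ if $\beta_q\le B_j<\beta_{q+1}$. We use two choices of parameters.
\begin{itemize}[itemsep=0pt]
\item \emph{Exact setting:} $k\in\{2,3\}$, $\eps=\frac1{200}$ and $\rho=1-\frac1k$.
\item \emph{Relaxed setting:} $k\ge3$, $\eps\le\frac1k$ and $\rho=1-\frac1k-11\eps$.
\end{itemize}

\section{A Configuration LP and Its Rounding}\label{sec:tools}
This section contains the steps shared by our algorithms. Its main result is Lemma~\ref{lem:assembly}.

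\subsection{Structure of the Bundles}
\begin{definition}[Paired, splittable and critical bundles]
Let $X$ be a bundle and $Z$ its set of cheap items.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $X$ is \emph{paired} if it contains two expensive items of total profit at least $\rho$.
\item $X$ is \emph{splittable} if $p(X\setminus Y)\ge\rho+6\eps$ for some $Y\subseteq X$ that is either a single expensive item or a subset of $Z$ with $p(Y)\ge5\eps$.
\item In the exact setting, $X$ is \emph{critical} if it has exactly $k$ expensive items, their total profit is at least $\rho+6\eps$, and the least of their profits is $\frac1k-\delta$ with $0<\delta\le p(Z)$. In this case we put $Y=Z$.
\end{enumerate}
In (ii) and (iii), $Y$ is the \emph{spare} of $X$.
\end{definition}

\begin{lemma}\label{lem:classify}
In the exact setting, every bundle is splittable or critical, or else $k=3$ and it is paired. In the relaxed setting, a bundle that is not splittable has at most $k-1$ expensive items, and their total profit exceeds $1-5\eps$.
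\end{lemma}
\begin{proof}
If $p(Z)\ge5\eps$, take a minimal $Y\subseteq Z$ with $p(Y)\ge5\eps$. Then $p(X\setminus Y)>1-6\eps\ge\rho+6\eps$ in both settings. So assume that $p(Z)<5\eps$. The $r$ expensive items then have total profit above $1-5\eps$. Deleting the least profitable one, $e$, leaves profit at least $1-\frac1r-5\eps$.

In the relaxed setting this is at least $\rho+6\eps$ if $r\ge k$, which proves the second assertion. In the exact setting it is at least $\rho+6\eps$ if $r\ge k+1$, since $\frac1k-\frac1{k+1}\ge\frac1{12}\ge11\eps$.

It remains to treat $r\le k$ in the exact setting. If some $k-1$ or fewer expensive items have total profit at least $\rho$, then $k=3$ and $X$ is paired, because no single item reaches $\rho$. Otherwise $r=k$, and the $k-1$ expensive items other than $e$ have total profit below $1-\frac1k$. Hence $p(e)<\frac1k$ and $p(Z)>\frac1k-p(e)$, so $X$ is critical.
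\end{proof}

\subsection{Configuration LP}
\begin{definition}[Configurations and fillings]
A \emph{configuration} for a knapsack $j$ of class $q$ consists of distinct expensive items $e_1,\dots,e_r$, where $0\le r\le2/\eps$, and one of the four \emph{kinds} below. The kind defines its \emph{level} $\delta$. Put $a_i=\eps^2\lfloor p(e_i)/\eps^2\rfloor$ and $a=\rho-\sum_ia_i$. A \emph{filling} is a pair $(y,z)$ of nonnegative vectors indexed by the cheap items such that
\begin{equation}\label{eq:main}
\sum_{i=1}^r w(e_i)+w(y)\le B_j,\qquad\text{and}\qquad p(y)\ge a+4\eps\ \text{ if }a>0 .
\end{equation}
The kinds impose the following further conditions.
\begin{itemize}[itemsep=1pt]
\item \emph{Slack.} The numbers $b_i=\nu\lceil w(e_i)/(\nu\beta_q)\rceil$ satisfy $\sum_ib_i\le1$, and $\delta=0$. A filling must satisfy $w(y)\le(1-\sum_ib_i)\beta_q$.
\item \emph{Item-spare.} The configuration contains one further expensive item $e_*$, with $w(e_*)\le\eps^2B_j$, and $\delta=\eps$.
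\item \emph{Cheap-spare.} Here $\delta=\eps$. A filling must satisfy
\begin{equation}\label{eq:spare}
p_\delta(z)\ge\delta\qquad\text{and}\qquad w(z)\le\eps^2B_j .
\end{equation}
\item \emph{Critical} (exact setting only). Here $r=k$, $w(e_1)\le\dots\le w(e_k)$ and $\delta=\frac1k-\min_ip(e_i)>0$. A filling must satisfy~\eqref{eq:spare}.
\end{itemize}
The \emph{type} of a configuration consists of its kind, the sequence $(a_i)$ and, if it is slack, the sequence $(b_i)$.
\end{definition}

The number $\tau$ of possible types is bounded in terms of $\eps$, and there are $m\,n^{O(1/\eps)}$ configurations. Note that the level of a critical configuration is not part of its type.

\begin{lemma}\label{lem:config}
If $X_j$ is splittable or critical, then $j$ has a configuration and a $0/1$ filling that together use only items of $X_j$, each at most once.
\end{lemma}
\begin{proof}
Let $Y$ be the spare. Let $e_1,\dots,e_r$ be the expensive items of $X_j\setminus Y$ in order of weight, and let $y$ indicate the cheap items of $X_j\setminus Y$. Rounding the profits loses at most $r\eps^2\le2\eps$. So $p(y)+\sum_ia_i\ge\rho+4\eps$, and~\eqref{eq:main} holds.

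If $w(Y)>\eps^2B_j$, choose the slack kind and $z=0$. This is valid because
\[
\sum_ib_i\beta_q+w(y)\le\bigl((1-\eps^2)(1+\nu)+2\nu/\eps\bigr)\beta_q\le\beta_q .
\]
Now let $w(Y)\le\eps^2B_j$. If $Y$ is an expensive item, take it as $e_*$ and put $z=0$. Otherwise put $z=\mathbf 1_Y$, and choose the cheap-spare kind for a splittable bundle and the critical kind for a critical one. Condition~\eqref{eq:spare} follows from~\eqref{eq:cap}.
\end{proof}

Let $J$ be a set of knapsacks. The \emph{configuration LP} for $J$ has a variable $x_C\ge0$ and vectors of variables $y_C,z_C\ge0$ for each configuration $C$ of a knapsack in $J$. It requires $(y_C,z_C)$ to satisfy the inequalities of a filling of $C$, with all constant terms multiplied by $x_C$. It also requires
\begin{align*}
\textstyle\sum_{C\text{ for }j}x_C&=1&&\text{for each }j\in J,\\
\textstyle\sum_{C\ni e}x_C&\le1&&\text{for each expensive item }e,\\
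\textstyle\sum_C(y_C+z_C)&\le\mathbf 1 .
\end{align*}
If $x_C>0$, then $(y_C,z_C)/x_C$ is a filling of $C$. If all bundles of $J$ are splittable or critical, Lemma~\ref{lem:config} gives an integral solution.

\subsection{Streams, Blocks and Cells}
Fix a solution of the LP. For each class and type, list the configurations with $x_C>0$ by nonincreasing level. Lay them out in this order as consecutive half-open intervals of lengths $x_C$. The resulting interval $[0,N)$ is the \emph{stream} of that class and type. Different streams are regarded as disjoint. All sets of points below are finite unions of half-open intervals, and $|A|$ denotes length.

Each point carries a configuration $C$ and the filling $(y,z)=(y_C,z_C)/x_C$. It has $r+2\le\kappa$ \emph{coordinates}, each with a \emph{size}:
\begin{itemize}[itemsep=0pt]
\item the knapsack coordinate, with entry $j$ and size $-B_j$;
\item the item coordinates $i=1,\dots,r$, with entry $e_i$ and size $w(e_i)$;
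\item the cheap coordinate, with entry $y$ and size $w(y)$.
\end{itemize}
By~\eqref{eq:main}, the sizes of a point sum to at most $0$.

\begin{definition}[Cells and pieces]
A \emph{cell} is a set $A$ of points of one type, with $|A|$ a positive integer, together with a coordinate. Its \emph{size} is the largest size of that coordinate on $A$. For the knapsack coordinate or an item coordinate, a \emph{piece} for the cell is the entry of any point of $A$. For the cheap coordinate, a piece is a set of cheap items with profit at least $a$ and weight at most the size of the cell.
\end{definition}

In any collection of pieces below, no item or knapsack occurs twice. For a fixed type, one piece for each item coordinate and one for the cheap coordinate have total profit at least $\sum_ia_i+a=\rho$.

\topic{Blocks.}
Let $M$ be the least multiple of $10L$ with
\begin{equation}\label{eq:M}
M\ge\frac{20}{\eps}\bigl(\kappa L^\kappa+8\tau\kappa^3L^2\bigr).
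\end{equation}
If $N<M+L$, the \emph{head} of the stream is the whole stream. Otherwise it is the initial interval, of length in $[M,M+L)$, whose removal leaves a length divisible by $L$. The rest is the \emph{body}. The head is block $0$. The body is cut into consecutive blocks $g=1,2,\dots$ of length $2^gM$, except that the last may be shorter. Let $\delta_g$ be the largest level in block $g$. If block $g\ge1$ exists, then block $g-1$ has length at least $2^{g-1}M$, and all its levels are at least $\delta_g$.

For each block $g\ge1$ and each coordinate, sort the points of the block by nondecreasing size of that coordinate and cut them into $L$ sets of equal length. These are the \emph{body cells}. A \emph{pattern} of a block is a choice of one of its cells for each coordinate such that their sizes sum to at most $0$. Given one piece for each cell of a pattern, the items fill the knapsack.

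\begin{lemma}\label{lem:grouping}
For a body block of length $\ell$, we can compute a multiset of at least $\ell-\kappa\ell/L-L^\kappa$ patterns in which each cell occurs at most $\ell/L$ times.
\end{lemma}
\begin{proof}
Number the cells of each coordinate $1,\dots,L$ in sorted order. For $\lambda\in\{1,\dots,L\}^{r+2}$, let $\mu_\lambda$ be the length of the set of points that lie in cell $\lambda_i$ of every coordinate $i$. If all $\lambda_i\ge2$, take $\lfloor\mu_\lambda\rfloor$ copies of the choice of cells $(\lambda_i-1)_i$. When $\mu_\lambda>0$ this is a pattern, because the sizes of these cells are at most the sizes of any point counted by $\mu_\lambda$.

The vectors with some $\lambda_i=1$ account for length at most $\kappa\ell/L$, and rounding down loses at most $L^\kappa$. The number of occurrences of a cell is at most the length $\ell/L$ of the next cell of its coordinate, and last cells do not occur.
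\end{proof}

\topic{Anchoring.}
A stream is \emph{anchored} if $N$ is an integer and $x_C=1$ for every configuration that meets its head. The head then consists of unit intervals, each with a single configuration. We make each of these intervals a \emph{head cell} for every coordinate. By~\eqref{eq:main}, pieces for the cells of one such interval fill its knapsack.

We can force any constant number of streams to be anchored. For each of them, guess its length $N$ in the integral solution, and guess $\min\{N,M+L\}$ of its configurations in that solution with the highest levels. Add equations that fix the length to $N$ and set $x_C=1$ for the guessed configurations. Set $x_C=0$ for every other configuration of that class and type whose level exceeds the lowest guessed level. For the correct guess, the integral solution remains feasible. In every feasible solution the stream is anchored, provided we list the guessed configurations first.

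\subsection{Filling the Body of a Stream}
Consider a non-slack stream of class $q$. A \emph{patch} for its block $g\ge1$ is a set of items with profit at least $\delta_g$ and weight at most $6\eps^2\beta_q$. The block \emph{requires} $2^gM/10$ patches. This is at most one fifth of the length of block $g-1$, so the stream requires at most $N/5$ patches in all. Slack streams require none. Patches are always disjoint from each other and from the pieces.

\begin{lemma}\label{lem:assembly}
Suppose we have the patches required by a stream, and pieces for its body cells such that
\begin{enumerate}[label={\normalfont(\roman*)},itemsep=0pt]
\item for each cell in block $g$, the number of its pieces differs from its length by at most $\eta_g:=4\tau\kappa Lg$;
\item for each coordinate, the total number of pieces equals the length of the body.
\end{enumerate}
Then in polynomial time we can fill every knapsack that occurs among these pieces.
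\end{lemma}
\begin{proof}
\textbf{Step 1: Using the patterns.}
Apply Lemma~\ref{lem:grouping} to block $g$, of length $\ell\le2^gM$. After discarding at most $\eta_g$ patterns per cell, we have enough pieces for all remaining patterns. These fill at least $\ell-\kappa\ell/L-L^\kappa-\kappa L\eta_g$ knapsacks. Each coordinate has at most $\ell+L\eta_g$ pieces in this block. So the number of unused pieces of the block, over all coordinates, is at most
\begin{equation}\label{eq:unused}
\frac{\kappa^2\ell}{L}+\kappa L^\kappa+\kappa(\kappa+1)L\eta_g
\le\frac{\eps2^gM}{20}+g\bigl(\kappa L^\kappa+8\tau\kappa^3L^2\bigr)\le\frac{\eps2^gM}{10}.
\end{equation}
The last step uses~\eqref{eq:M} and $g\le2^g$.

\smallskip\noindent\textbf{Step 2: Distributing the patches.}
By (ii), all coordinates have the same number of unused pieces in the body. Arrange these pieces arbitrarily into tuples with one piece per coordinate. Charge each tuple to the smallest block index $g$ among its pieces. By~\eqref{eq:unused}, at most $\eps2^gM/10$ tuples are charged to $g$. If the stream is not slack, we can therefore give each of them $1/\eps$ patches for block $g$.

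\smallskip\noindent\textbf{Step 3: Filling the remaining knapsacks.}
Consider a tuple charged to $g$. Its knapsack has capacity at least $\beta_q$.

If the stream is slack, we use all items in the tuple. Their profit is at least $\rho$, and their weight is at most $\sum_ib_i\beta_q+(1-\sum_ib_i)\beta_q=\beta_q$.

If the stream is item-spare or cheap-spare, we use only the $1/\eps$ patches. Since $\delta_g=\eps$, their profit is at least $1$. Their weight is at most $6\eps\beta_q\le\beta_q$.

If the stream is critical, we use the pieces of the item coordinates $1,\dots,k-1$ and $k-1$ patches. Each of these pieces comes from block $g$ or a later block, so its profit is at least $\frac1k-\delta_g$. The total profit is thus at least $\frac{k-1}k=\rho$. A critical configuration has $w(e_1)\le B_j/k$, and also $w(e_2)\le B_j/2$ if $k=3$. The total weight is therefore at most $\bigl(\frac56(1+\nu)+12\eps^2\bigr)\beta_q\le\beta_q$.
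\end{proof}

\subsection{Obtaining Pieces and Patches}
\begin{lemma}\label{lem:sand}
Let $s_1,\dots,s_K$ be nonnegative vectors indexed by the cheap items with $\sum_us_u\le\mathbf 1$, and let $c_1,\dots,c_K\ge0$ be \emph{caps}. In polynomial time we can find disjoint sets $S_1,\dots,S_K$ of cheap items with $w(S_u)\le w(s_u)$ and $p(S_u)\ge p_{c_u}(s_u)-4c_u$ for all $u$.
\end{lemma}
The proof is in Appendix~\ref{app:sand}.

\begin{lemma}\label{lem:pieces}
Consider a family of cells in which cells of the same type and coordinate are disjoint. Each of the following can be computed in polynomial time:
\begin{enumerate}[label={\normalfont(\alph*)},itemsep=0pt]
\item $|A|$ pieces for each cell $A$ of the knapsack coordinate;
\item $|A|$ pieces for each cell $A$ of an item coordinate, and the patches required by all item-spare streams;
\item $|A|$ pieces for each cell $A$ of the cheap coordinate, and the patches required by all cheap-spare and critical streams.
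\end{enumerate}
Part (b) uses only expensive items. Part (c) is one application of Lemma~\ref{lem:sand} to vectors whose sum is at most $\sum_C(y_C+z_C)$.
\end{lemma}
\begin{proof}
For (a) and (b), assign a knapsack or expensive item to a cell to the extent given by the length of the points of the cell that have it as their entry. Likewise, assign an item to an item-spare stream to the extent that it occurs there as $e_*$. Each knapsack and item is assigned at most once in total. Each cell $A$ receives $|A|$, and an item-spare stream of length $N$ receives $N$. By integrality of flows, there is an integral assignment on the same support in which they receive $|A|$ and $\lfloor N\rfloor$, respectively. Each item given to an item-spare stream is a patch for any of its blocks.

For (c), take $|A|$ copies of the average of $y$ over $A$, with cap $\eps$. We have $p_\eps=p$ on cheap items, so~\eqref{eq:main} shows that Lemma~\ref{lem:sand} turns these vectors into pieces.

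For block $g\ge1$ of a cheap-spare or critical stream, let $\bar z$ be the average of $z$ over block $g-1$. All levels there are at least $\delta_g$, so~\eqref{eq:cap} and~\eqref{eq:spare} give $p_{\delta_g}(\bar z)\ge\delta_g$. Take $2^gM/10$ copies of $5\bar z$, with cap $\delta_g$. Each yields a set of profit at least $\delta_g$ and weight at most $5\eps^2(1+\nu)\beta_q$, which is a patch. The copies sum to $2^{g-1}M\bar z$, which is at most the integral of $z$ over block $g-1$. Hence all our vectors together sum to at most $\sum_C(y_C+z_C)$.
\end{proof}

\section{An Algorithm for Identical Capacities}
We now prove Theorem~\ref{thm:identical}, using the exact setting with $k=3$.

\subsection{Proof Roadmap}
The paired bundles are not covered by the configuration LP. We describe them, together with the use of all other expensive items, by a subgraph with prescribed degrees. We first show how to round a convex combination of such subgraphs. This rounding then takes the place of Lemma~\ref{lem:pieces}(b).

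\subsection{Rounding in a Factor Polytope}
Let $G$ be a loopless multigraph with a prescribed degree at each vertex, in which every edge has an end of prescribed degree $1$. A \emph{factor} is an edge set with these degrees. Let $P(G)$ be the convex hull of the incidence vectors of factors. Replacing each vertex by as many copies as its prescribed degree turns factors into perfect matchings. So we can optimize over $P(G)$ in polynomial time~\cite{Edmonds}. By the ellipsoid method, we can also find optimal vertices and affine hulls after intersecting $P(G)$ with linear constraints or with other polytopes that have polynomial-time separation~\cite[Chapter~6]{GLS}.

\begin{lemma}\label{lem:factor}
Let $\xi\in P(G)$, let $Q$ be an edge set, and let $A_1,\dots,A_t$ be edge sets, each consisting of edges at a common vertex. In polynomial time we can find a factor $F$ in the smallest face of $P(G)$ containing $\xi$ such that
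\[
|F\cap Q|\le\xi(Q)\qquad\text{and}\qquad\bigl||F\cap A_l|-\xi(A_l)\bigr|\le2l\quad(1\le l\le t).
\]
\end{lemma}
\begin{proof}
Put $\xi^{t+1}=\xi$, and write $\Phi_l$ for the smallest face containing $\xi^l$. For $l=t,t-1,\dots,0$, let $\xi^l$ be a vertex that minimizes $x(Q)$ over
\[
\{x\in\Phi_{l+1}:\ x(A_i)=\xi(A_i)\text{ for }1\le i\le l\}.
\]
This polytope contains $\xi^{l+1}$, so $\xi^l(Q)\le\xi^{l+1}(Q)$. Also $\Phi_l\subseteq\Phi_{l+1}$. We have $\dim\Phi_l\le l$: the point $\xi^l$ is in the relative interior of $\Phi_l$, and in larger dimension it could move both ways along a line that preserves the $l$ equations. In particular, $\xi^0$ is a factor $F$, and $F$ lies in every $\Phi_l$.

The affine hull of $\Phi_l$ is that of $P(G)\cap(2\xi^l-P(G))$, so it can be computed. It is spanned by $0/1$ points, so its reduced system of equations has polynomial size. Thus the procedure runs in polynomial time.

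Let $F'$ be any factor in $\Phi_l$. The set $F\triangle F'$ is an edge-disjoint union of closed trails $W_1,\dots,W_s$ that alternate between $F$ and $F'$. We may assume that each trail visits each vertex at most twice. Indeed, among three visits two are at even distance along the trail, and there it splits into two alternating closed trails.

Both $F\triangle W_i$ and $F'\triangle W_i$ are factors, and their midpoint is the midpoint of $F$ and $F'$. So $F\triangle W_i\in\Phi_l$. The $s$ directions from $F$ to these factors have disjoint supports, whence $s\le\dim\Phi_l\le l$. Each trail changes $|F\cap A_l|$ by at most $2$. Hence $|F'\cap A_l|$ is within $2l$ of $|F\cap A_l|$. Finally, $\xi(A_l)=\xi^l(A_l)$ is an average of such numbers $|F'\cap A_l|$.
\end{proof}

\subsection{Completing the Packing}
\begin{proof}[Proof of Theorem~\ref{thm:identical}]
\textbf{Step 1: The LP.}
Knapsacks of equal capacity are interchangeable, so we can guess which knapsacks have paired bundles by guessing their number for each capacity. Let there be $m'$ of them, of which $m''$ have capacity $B_m$. From each paired bundle we keep only a pair. Let $J$ be the set of other knapsacks. By Lemma~\ref{lem:classify}, their bundles are splittable or critical. The configuration LP for $J$ has at most $2\tau$ streams. We anchor all of them, which also fixes their lengths.

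Build a graph $G$ with the following vertices.
\begin{itemize}[itemsep=0pt]
\item Each expensive item is a vertex of prescribed degree $1$.
\item A stream of length $N$ has a \emph{role vertex} of prescribed degree $N$ for each item coordinate, and one more for $e_*$ if it is item-spare.
\item A \emph{discard vertex} has prescribed degree equal to the number of expensive items, minus $2m'$, minus the sum of the role degrees.
\end{itemize}
Join every item to every role vertex and to the discard vertex. Join two items if their total profit is at least $\frac23$ and their total weight is at most $B_m$. Let $Q$ be the set of item--item edges whose total weight exceeds $B_1$. Every factor has exactly $m'$ item--item edges.

Add to the LP a vector $\xi\in P(G)$ with $\xi(Q)\le m''$. On the edge between an item $e$ and a role vertex, require $\xi$ to equal the sum of $x_C$ over the configurations of that stream that use $e$ in that role. For the correct guesses, the reference solution makes this LP feasible. We compute a solution.

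\smallskip\noindent\textbf{Step 2: Expensive items.}
Form all head cells and body cells. Replace the edge between an item $e$ and the role vertex of an item coordinate by parallel edges, one for each cell of that stream and coordinate in which $e$ occurs as an entry. Give each new edge the length of the points of its cell with entry $e$. These values sum to the old value. The refined vector lies in the factor polytope of the new multigraph: draw a factor with mean $\xi$, and choose among parallel edges in proportion to their values.

List the body cells of item coordinates, over all streams, by nondecreasing block index. Let $A_l$ be the set of edges of the $l$-th cell. Its total value is the length of that cell, and a cell in block $g$ has $l\le2\tau\kappa Lg$. Apply Lemma~\ref{lem:factor}, and give each cell the items on its edges in $F$. These items are pieces for the cell, and condition~(i) of Lemma~\ref{lem:assembly} holds.

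A head cell has a single edge, of value $1$. This edge belongs to $F$, because $F$ is in the smallest face containing the refined vector. So each head cell gets exactly its own item. The role degrees now imply condition~(ii) of Lemma~\ref{lem:assembly}. Moreover, $F$ uses only edges of positive value. Hence the $N$ items joined to the $e_*$-role of an item-spare stream supply its patches.

\smallskip\noindent\textbf{Step 3: Filling the knapsacks.}
Lemma~\ref{lem:pieces}(a) and~(c) supply all other pieces and patches. The streams have total length $|J|$, so every knapsack of $J$ is a piece. Those of the heads are filled by the pieces of their head cells, and the others by Lemma~\ref{lem:assembly}. Finally, $F$ contains $m'$ disjoint pairs of profit at least $\frac23$. All of them fit capacity $B_m$, and at most $m''$ fail to fit $B_1$. They fill the $m'$ remaining knapsacks.
\end{proof}

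\section{An Algorithm for Arbitrary Capacities}
Theorem~\ref{thm:general} and the algorithm in Theorem~\ref{thm:small} both follow from the next statement.

\begin{proposition}\label{prop:arbitrary}
Suppose that every bundle is splittable, or that we are in the exact setting with $k=2$. Then all knapsacks can be filled in polynomial time.
\end{proposition}

\subsection{Proof Roadmap}
We set aside the smallest knapsacks and ask each of them for an extra set of profit $\eps$. We anchor the streams of the next few classes. In higher classes, the heads leave some knapsacks vacant. We fill the first few vacancies with the extra sets, and the others with heads from lower classes.

Let $\Delta$ be the least integer with $(1+\nu)^\Delta\ge2\kappa$, and put
\[
h=\tau(M+L),\qquad v_0=h\Delta+\tau,\qquad R=v_0/\eps .
\]
These are constants. The heads of any one class have total length at most $h$. We call the first $\min\{R,m\}$ knapsacks \emph{reserved}.

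\subsection{Reserved Knapsacks}
A \emph{request} for knapsack $j$ is a triple $(D,c,t)$. Here $D$ is a set of at most $2/\eps$ items, $c$ is $0$, $\eps$ or an item profit, and $t\in\{\rho,\eps\}$ is the \emph{target}. A nonnegative vector $s$ on the cheap items \emph{meets} the request if
\begin{equation}\label{eq:request}
p(D)+p_c(s)-4c\ge t\qquad\text{and}\qquad w(D)+w(s)\le B_j .
\end{equation}

\begin{lemma}\label{lem:request}
Under the hypothesis of Proposition~\ref{prop:arbitrary}, each knapsack $j$ has two requests, with targets $\rho$ and $\eps$, that are met by $0/1$ vectors. The two sets and two vectors use only items of $X_j$, each at most once.
\end{lemma}
\begin{proof}
Let $X_j$ be splittable with spare $Y$. For the target $\rho$, let $D$ consist of the expensive items of $X_j\setminus Y$, let $s$ indicate its cheap items, and let $c=\eps$. For the target $\eps$, take $(D,c,s)=(Y,0,0)$ if $Y$ is an expensive item, and $(D,c,s)=(\emptyset,\eps,\mathbf 1_Y)$ otherwise.

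By Lemma~\ref{lem:classify}, the remaining case is a critical bundle $X_j=\{e,e'\}\cup Z$ with $p(e)\ge p(e')$ and $\rho=\frac12$. The item $e'$ alone gives the target $\eps$. For the target $\rho$, if $|Z|\le8$, take $D=\{e\}\cup Z$, $c=0$ and $s=0$. Otherwise let $D$ consist of $e$ and the eight most profitable items of $Z$. Let $c$ be the least of these eight profits, and let $s$ indicate $Z\setminus D$. In both cases $p_c(s)=p(s)$ and $4c\le p(Z)/2$. Therefore
\[
p(D)+p_c(s)-4c\ge p(e)+\tfrac12p(Z)\ge\tfrac12p(X_j)\ge\tfrac12 .\qedhere
\]
\end{proof}

\subsection{Completing the Packing}
\begin{proof}[Proof of Proposition~\ref{prop:arbitrary}]
\textbf{Step 1: The LP.}
Guess the two requests of every reserved knapsack, with pairwise disjoint sets $D$, and remove these sets from the item set. Write the configuration LP for the non-reserved knapsacks. Add a vector $s\ge0$ satisfying~\eqref{eq:request} for each request, and strengthen the constraint on cheap items to $\sum_C(y_C+z_C)+\sum s\le\mathbf 1$.

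A class $q$ of non-reserved knapsacks is \emph{low} if $\beta_q<B_R/\eps$, and \emph{high} otherwise. Every such class has $\beta_q>B_R/(1+\nu)$, so the number of low classes is constant. Anchor all their streams. By Lemmas~\ref{lem:classify}, \ref{lem:config} and~\ref{lem:request}, the LP is feasible for the correct guesses. Solve it, and form all body cells and the head cells of the low classes.

\smallskip\noindent\textbf{Step 2: Moving the high heads.}
The streams of a class have total length equal to its number of non-reserved knapsacks, and bodies have integer length. So the total length $h_q\le h$ of the heads of a high class $q$ is an integer. We say that the class has $h_q$ \emph{vacancies}, and number all vacancies $1,2,\dots$ by nondecreasing class.

We process the vacancies $v>v_0$ in order. To a vacancy of class $q$ we assign a set of points of length $1$ and of a single type, taken from the unused parts of the heads of high classes at most $q-\Delta$. To see that this is possible, note that the heads of high classes at most $q$ have total length at least $v$. Those of high classes at most $q-\Delta$ therefore have length at least $v-h\Delta$. Earlier vacancies have used $v-1-v_0$. At least $v_0+1-h\Delta>\tau$ remains, so some type has unused length at least $1$. We make the chosen set a cell for each item coordinate and for the cheap coordinate.

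\smallskip\noindent\textbf{Step 3: Filling the knapsacks.}
Apply Lemma~\ref{lem:pieces} to all these cells. In part~(c), pass the request vectors with their caps to Lemma~\ref{lem:sand} as well. Adding the sets $D$ to the rounded request vectors fills every reserved knapsack. It also gives an \emph{extra set} for each reserved knapsack $j$, of profit at least $\eps$ and weight at most $B_j$. If $m\le R$ we are done.

Lemma~\ref{lem:assembly} fills the knapsacks that are pieces of body cells, and the head cells fill the rest of the low classes. Exactly $h_q$ knapsacks remain in each high class $q$. We identify them with its vacancies.

Each vacancy $v\le v_0$ takes $1/\eps$ of the $R$ extra sets. Their profit is at least $1$, and their weight is at most $B_R/\eps\le\beta_q$. Each vacancy $v>v_0$ takes the pieces of its cells from Step~2. Their profit is at least $\rho$, since the cells have a common type. There are at most $\kappa$ of them, each of weight at most $(1+\nu)\beta_{q-\Delta}$. Their total weight is thus at most $2\kappa\beta_{q-\Delta}\le\beta_q$.
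\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Apply Proposition~\ref{prop:arbitrary} in the exact setting with $k=2$, together with the reductions of Section~\ref{sec:notation}.
\end{proof}

\begin{proof}[Proof of the algorithmic part of Theorem~\ref{thm:small}]
Use the relaxed setting with $12\eps\le\gamma$ and $(k-1)\alpha(1+\eps)\le1-5\eps$. We may assume $\OPT\ge1$. Try every power $T$ of $1+\eps$ between $1$ and $p(I)$, and keep the best solution found. One of these values satisfies $T\le\OPT<(1+\eps)T$. After scaling by it, any $k-1$ items have total profit at most $1-5\eps$. By Lemma~\ref{lem:classify}, every bundle is splittable. Proposition~\ref{prop:arbitrary} gives value at least $\rho T\ge(1-\frac1k-12\eps)\OPT$.
\end{proof}

\section{An Algorithm for a Fixed Number of Capacities}
We prove Theorem~\ref{thm:few} in the relaxed setting with $k=3$ and $11\eps\le\gamma$. By Lemma~\ref{lem:classify}, every bundle is paired or splittable. Since there are no critical bundles, one block per stream suffices, and we can guess the sizes of its cells.

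A \emph{template} for capacity $B$ is a list of at most $2/\eps$ \emph{slots} $(a_i,\omega_i)$, where $a_i\in[0,1]$ is a multiple of $\eps^2$ and $\omega_i$ is an item weight. Put $a=\rho-\sum_ia_i$. The template is \emph{realized} by one expensive item per slot, of profit at least $a_i$ and weight at most $\omega_i$, and a vector $y\ge0$ on the cheap items with
\begin{equation}\label{eq:template}
w(y)\le B-\sum_i\omega_i,\qquad\text{and}\qquad p(y)\ge a+4\eps\ \text{ if }a>0 .
\end{equation}
There are polynomially many templates.

\begin{lemma}\label{lem:templates}
The knapsacks whose bundles are not paired can be given templates, only a constant number of them distinct, that are realized simultaneously using each item of these bundles at most once.
\end{lemma}
\begin{proof}
Group these knapsacks by capacity and by the type of the configuration from Lemma~\ref{lem:config}. There are at most $d\tau$ groups. A slack group needs one template, in which $\omega_i\le b_i\beta_q$ is the largest weight of an $i$-th item in the group.

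In any other group, give fewer than $M+L$ knapsacks their own templates $(a_i,w(e_i))_i$, so that the number $\ell$ of remaining knapsacks is $0$ or a multiple of $L$ that is at least $M$. Regard the remaining configurations as one block of $\ell$ unit intervals. Its cells can be taken to be unions of these intervals, so each cell holds $\ell/L$ entries. Apply Lemma~\ref{lem:grouping}. Each pattern gives a template whose $\omega_i$ are the sizes of its item cells, and this template is realized by entries of the cells of the pattern. There are at most $L^\kappa$ distinct patterns.

At most $\kappa\ell/L+L^\kappa\le\eps\ell$ knapsacks are left, so each can take $1/\eps$ of the $\ell$ spares. These have total profit at least $1$ and total weight at most $\eps B$. Cheap spares realize the template with no slots. Expensive spares realize the template with $1/\eps$ slots $(\eps,\omega)$, where $\omega$ is the largest weight of a spare in the group.
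\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Guess the templates and their multiplicities for each capacity. The other $m'$ knapsacks are to receive pairs. By linear programming, find vectors satisfying~\eqref{eq:template} whose sum is at most $\mathbf 1$. Round them by Lemma~\ref{lem:sand} with cap $\eps$. It remains to fill the slots and find the pairs.

Build a graph whose vertices are the expensive items, the slots, and enough discard vertices that the items outnumber all other vertices by $2m'$. Join each slot to the items it admits, and each discard vertex to all items, at cost $0$. Join two items of total profit at least $\rho$ at cost $(m+1)^{t-1}$ if the smallest capacity in which they fit together is the $t$-th distinct capacity.

Every perfect matching has exactly $m'\le m$ item--item edges, so its cost determines the number of its pairs for each $t$. Lemma~\ref{lem:templates} and the paired bundles give a perfect matching. We guess its cost, which is at most $(m+1)^d$. Any perfect matching of that cost fills all slots, and its pairs can be matched to the $m'$ remaining knapsacks.

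In a graph with red and blue edges, a perfect matching with a prescribed number of red edges, if one exists, can be found in randomized polynomial time~\cite{MVV}. Our task reduces to this one: replace an edge of cost $c\ge1$ by a path of $2c-1$ edges, coloured alternately and starting with red. Repetition makes the failure probability over the whole binary search exponentially small.
\end{proof}

\section{Hardness Results}
\begin{proof}[Proof of the hardness part of Theorem~\ref{thm:small}]
In the NP-complete problem 3-Partition~\cite{GJ}, we are given $3m$ integers in $(B/4,B/2)$ with sum $mB$, and ask whether they split into $m$ triples of sum $B$. Take items with these weights, $(k-3)m$ further items of weight $0$, and $m$ knapsacks of capacity $B$. All profits are $1$.

A solution of value $k$ must pack all $km$ items, and it exists exactly on yes-instances. There $\OPT=k$ and $p_{\max}\le\alpha\cdot\OPT$, so an algorithm with ratio above $1-\frac1k$ returns value $k$. On no-instances no such solution exists. Running the algorithm up to its time bound therefore decides 3-Partition.
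\end{proof}

Chen et al.~\cite{Chen} also ask whether the subset sum case admits the ratio $\frac23$ for arbitrary capacities. A small change to their reduction gives a negative answer, so Theorem~\ref{thm:general} is optimal in that case too.

\begin{proposition}
For every constant $\gamma>0$, it is NP-hard to approximate BMKP with arbitrary capacities within $\frac12+\gamma$, even if $p=w$.
\end{proposition}
\begin{proof}
The proof of~\cite[Theorem~3]{Chen} shows that the following is NP-hard: given $m$ capacities and two items of each weight $1,\dots,m$, decide whether every knapsack can receive two items. Choose an integer $K>m/(2\gamma)$. Add $K$ to every weight and $2K$ to every capacity, and set $p=w$. The answer is unchanged. On yes-instances $\OPT\ge2K$. On no-instances some knapsack gets at most one item, so $\OPT\le K+m<(\frac12+\gamma)\,2K$.
\end{proof}

\section{Conclusion and Discussion}
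Unless $\mathrm P=\mathrm{NP}$, the best constant ratios for BMKP are $\frac23$ with identical capacities and $\frac12$ with arbitrary capacities, and both are attained. We do not know whether the loss $\gamma$ can be removed from Theorem~\ref{thm:small}, or from Theorem~\ref{thm:few} when $d\ge3$. Nor do we know whether Theorem~\ref{thm:few} can be made deterministic. It would also be interesting to reach the two optimal ratios with algorithms of small polynomial running time.

\appendix
\section{Proof of Lemma~\ref{lem:sand}}\label{app:sand}
\begin{proof}
Consider nonnegative vectors $x_1,\dots,x_K$ subject to
\[
\sum_ux_u\le\mathbf 1,\qquad w(x_u)\le w(s_u),\qquad p_{c_u}(x_u)\ge p_{c_u}(s_u)\quad(1\le u\le K).
\]
This polytope contains $(s_u)_u$. Compute a vertex, and let $f$ be the number of its fractional variables. At least $f$ tight constraints involve these variables. Each variable occurs in one item constraint, and a tight item constraint that contains a fractional variable contains at least two. Hence $f\le2K+f/2$, that is, $f\le4K$.

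So some $x_u$ has at most four fractional entries. Let $S_u$ be the set of items on which $x_u$ equals $1$. Then $w(S_u)\le w(s_u)$ and $p(S_u)\ge p_{c_u}(x_u)-4c_u\ge p_{c_u}(s_u)-4c_u$. The other vectors vanish on $S_u$, so the system remains feasible when we delete the index $u$ and the items of $S_u$. We repeat until no index is left.
\end{proof}

\end{document}
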